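\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=2pt,topsep=4pt}
\newcommand{\eps}{\varepsilon}
\title[A short proof for the seven-cycle]{A short proof of the Burr--Erd\H{o}s--Graham--S\'os conjecture for the seven-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f(n,e,H)$ be the fewest colors with which some graph on $n$ vertices and at least $e$ edges can be edge-colored so that all copies of $H$ are rainbow. Shahab recently settled the last case of a conjecture of Burr, Erd\H{o}s, Graham, and S\'os by showing that
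\[
 f\left(n,\left\lfloor n^2/4\right\rfloor+1,C_7\right)=\left(\frac18+o(1)\right)n^2 .
\]
That proof depends on a computer-verified flag-algebra certificate. We give a short proof that uses no computer. A Mantel-type induction finds a large set of vertices, any two of which are joined by walks of lengths two and three, and we count the colors on the edges meeting this set. The only result used without proof is the triangle removal lemma.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
An edge-colored graph is \emph{rainbow} if no color appears on it twice. For a graph $H$, let $f(n,e,H)$ be the smallest $r$ for which some $n$-vertex graph with at least $e$ edges has an edge-coloring with $r$ colors that makes every copy of $H$ rainbow. Graphs are finite and simple, copies need not be induced, and colorings need not be proper.

Burr, Erd\H{o}s, Graham, and S\'os~\cite{BEGS} studied this function for odd cycles at $e=\lfloor n^2/4\rfloor+1$, just above the Tur\'an number. It is constant for $C_3$, linear in $n$ for $C_5$, and quadratic for all longer odd cycles. They conjectured that in the quadratic range it is asymptotic to $n^2/8$; this is Erd\H{o}s Problem~\#809. Buci\'c, Chen, and Ma~\cite{BCM} confirmed the conjecture for lengths at least nine, and Shahab~\cite{Shahab} for length seven. The central inequality in~\cite{Shahab} is proved by a semidefinite certificate consisting of $1436$ rational identities and $15$ Gram matrices. We give a short proof of Shahab's theorem that can be checked by hand.

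\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
 f\left(n,\left\lfloor n^2/4\right\rfloor+1,C_7\right)=\left(\frac18+o(1)\right)n^2 .
\]
\end{theorem}

Together with~\cite[Theorem~1.2]{BCM}, this gives the whole conjecture. The longer cycles also follow from our argument, with the small changes listed in Section~\ref{sec:longer}.

\begin{corollary}\label{cor:all}
For each fixed odd $\ell\ge7$, we have $f(n,\lfloor n^2/4\rfloor+1,C_\ell)=(1/8+o(1))n^2$.
\end{corollary}

\subsection{Outline of the proof}
Two disjoint edges lie on a seven-cycle if their ends are joined in pairs by disjoint paths of lengths two and three. We first study this condition with walks in place of paths. Call a vertex set $K$ \emph{linked} if any two of its vertices are joined by walks of both lengths. If a color occurs on several edges meeting $K$, then each of these edges leaves $K$, and their outer ends have disjoint neighborhoods. It follows that the number of colors is at least
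\[
 e-\sum_{v\notin K}\max\left\{\frac{d(v)}2,\frac n4\right\}.
\]
We then show, by induction, that a vertex-weighted graph of density above the Mantel threshold has a linked set of large weight. The key step is to take the summands above as the weights. For $e>n^2/4$, this produces a linked set for which the sum is less than $n^2/8$.

The triangle removal lemma turns walks into paths at the cost of $o(n^2)$ edges. To pay for these edges we delete a few vertices of low degree. Either this creates a quadratic surplus over the Mantel threshold, or the minimum degree becomes almost $n/2$, and then a direct argument applies.

Several ingredients come from earlier work. The condition on walks, the use of prices on edges, and the proof of Lemma~\ref{lem:codegree} are taken from~\cite{Shahab}. The end of Section~\ref{sec:regular} routes cycles through a fixed edge as in~\cite[Lemma~8.1]{Shahab}. The division according to the surplus, and the two-clique alternative in Section~\ref{sec:regular}, follow~\cite{BCM}. Lemma~\ref{lem:heavy} is an analogue of~\cite[Lemma~3.1]{BCM}, which finds a large set of vertices at pairwise distance at most three, and its proof uses a lemma of Hajnal~\cite{Hajnal}. We also have a recollection, for which we can give no reference, of a separate formalized treatment of Problem~\#809 that obtains heavy linked sets from Hajnal's lemma and uses them to bound the number of repeated colors. We therefore claim no priority for that strategy or for Lemma~\ref{lem:heavy}.

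Section~\ref{sec:finite} proves the bound for walks, and Section~\ref{sec:cleanup} passes from walks to cycles. Section~\ref{sec:regular} treats large minimum degree, and Section~\ref{sec:completion} finishes the proof.

\section{Linked sets and the finite palette bound}\label{sec:finite}
In this section $H$ is a graph with vertex set $V$, with $n$ vertices and $e$ edges. We write $N(v)$ for the open neighborhood of $v$ and $d(v)$ for its size. A \emph{$k$-walk} is a walk with $k$ edges. It may repeat vertices and edges, and its ends may coincide.

\subsection{Compatible colorings}
\begin{definition}\label{def:compatible}
An edge-coloring of $H$ is \emph{compatible} if distinct edges $ab$ and $a'b'$ have different colors whenever there are a $2$-walk from $a$ to $a'$ and a $3$-walk from $b$ to $b'$. This is required for every way of naming the ends of the two edges.

A set $K\subseteq V$ is \emph{linked} if for all $a,a'\in K$, including $a=a'$, there are both a $2$-walk and a $3$-walk from $a$ to $a'$.
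\end{definition}

\begin{lemma}[Colors meeting a linked set]\label{lem:count}
If $K$ is linked, then every compatible coloring of $H$ uses at least
\[
 e-\sum_{v\notin K}\max\left\{\frac{d(v)}2,\frac n4\right\}
\]
colors.
\end{lemma}
\begin{proof}
Put $y_v=\min\{d(v)/n,1/2\}$. Give an edge price $1$ if both ends lie in $K$, price $y_b$ if $b$ is its only end outside $K$, and price $0$ otherwise.

We claim that each color class has total price at most one. This is clear unless the class has at least two edges meeting $K$. Write these edges as $a_ib_i$ with $a_i\in K$, and let $i\ne j$. Since $a_i$ and $a_j$ are joined by walks of both lengths, compatibility shows that $b_i$ and $b_j$ are joined by neither a $2$-walk nor a $3$-walk. Hence $b_i\notin K$, for otherwise a $2$-walk from $b_i$ to $a_j$ could be continued to $b_j$. Also, the sets $N(b_i)$ are pairwise disjoint. The price of the class is thus at most $\sum_i d(b_i)/n\le1$, as claimed.

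The number of colors is therefore at least the total price. As $y_v\le1/2$, the price of each edge is at least $1-\sum(1-y_v)$, where the sum is over its ends $v$ outside $K$. So the total price is at least $e-\sum_{v\notin K}d(v)(1-y_v)$. Finally, $d(v)(1-y_v)$ equals $d(v)/2$ if $d(v)\ge n/2$, and equals $d(v)(1-d(v)/n)\le n/4$ otherwise.
\end{proof}

\subsection{A heavy linked set}
Let $x=(x_v)_{v\in V}$ be nonnegative integer weights, and write
\[
 x(U)=\sum_{v\in U}x_v,\qquad d_x(v)=x(N(v)),\qquad m(x)=\sum_{uv\in E(H)}x_ux_v .
\]
Lowering $x_v$ by one lowers $m(x)$ by exactly $d_x(v)$. The next lemma is Hajnal's lemma on maximum cliques~\cite{Hajnal} in weighted form, with its usual proof.

\begin{lemma}[Hajnal]\label{lem:hajnal}
If $s$ is the maximum weight of a linked set, then the intersection of all linked sets of weight $s$ has weight at least $2s-x(V)$.
\end{lemma}
\begin{proof}
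List these sets, and let $I$ and $U$ be the intersection and the union of an initial segment of the list. It suffices to show that $x(I)+x(U)\ge2s$. For one set this is an equality. Let $K$ be the next set. Any two vertices of $I\cup(K\cap U)$ lie together in $K$ or in an earlier set, so $I\cup(K\cap U)$ is linked. Thus
\[
 x(I\setminus K)+x(K\cap U)\le s=x(K),
\]
that is, $x(I\setminus K)\le x(K\setminus U)$. Hence passing to $I\cap K$ and $U\cup K$ does not decrease $x(I)+x(U)$.
\end{proof}

\begin{lemma}[Weight of linked sets]\label{lem:heavy}
Let $s\ge t\ge0$ be integers with $s+t=x(V)$. If every linked set has weight at most $s$, then
\begin{equation}\label{eq:heavy}
 m(x)\le\binom{s+1}2+\binom t2 .
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $s+t$. Let $S=\{v:x_v>0\}$. If some $v\in S$ has $d_x(v)\le t-1$, lower $x_v$ by one and apply the induction hypothesis with $(s,t-1)$. This gives~\eqref{eq:heavy}, since $\binom{t-1}2+(t-1)=\binom t2$. So assume that $d_x(v)\ge t$ for all $v\in S$.

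We claim that $d_x(w)\le s$ for every vertex $w$. Suppose that $d_x(w)>s$, and let $a,a'\in N(w)\cap S$. Then $d_x(a)+d_x(w)>x(V)$, so $a$ and $w$ have a common neighbor $c$. The walks $awa'$ and $acwa'$ show that $N(w)\cap S$ is linked. Its weight is $d_x(w)>s$, a contradiction.

If $s=t$, the claim gives $m(x)=\frac12\sum_vx_vd_x(v)\le s^2$, which is~\eqref{eq:heavy}. If $s>t$, choose $w\in S$ lying in every linked set of weight exactly $s$. If there is no such set, any $w\in S$ will do; otherwise Lemma~\ref{lem:hajnal} supplies $w$, because $2s-x(V)>0$. After $x_w$ is lowered by one, every linked set has weight at most $s-1$. The induction hypothesis with $(s-1,t)$ now gives
\[
 m(x)\le\binom s2+\binom t2+d_x(w)\le\binom{s+1}2+\binom t2 .\qedhere
\]
\end{proof}

\subsection{The choice of weights}
\begin{theorem}[Finite palette bound]\label{thm:finite}
If $e>n^2/4$, then every compatible coloring of $H$ uses more than $e-n^2/8$ colors, and so more than $n^2/8$.
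\end{theorem}
\begin{proof}
Take $x_v=\max\{4d(v),2n\}$, which is eight times the summand in Lemma~\ref{lem:count}. It suffices to find a linked set $K$ with $x(V\setminus K)<n^2$.

Write $x_v=2n+g_v$ and $\gamma=\sum_vg_v$. Then $0\le\gamma<2n^2$. For each $v$, either $g_v=0$ or $4d(v)=2n+g_v$, so $4g_vd(v)=2ng_v+g_v^2$. Using $4e\ge n^2+1$ and the Cauchy--Schwarz inequality, we obtain
\begin{align*}
 m(x)&\ge4n^2e+2n\sum_vg_vd(v)
 =4n^2e+n^2\gamma+\frac n2\sum_vg_v^2\\
 &\ge n^4+n^2+n^2\gamma+\frac{\gamma^2}2 .
\end{align*}
Put $s=n^2+\gamma$ and $t=n^2$, so that $s+t=x(V)$. Then
\[
 \binom{s+1}2+\binom t2=n^4+n^2\gamma+\frac{\gamma^2}2+\frac\gamma2<m(x).
\]
By Lemma~\ref{lem:heavy}, some linked set $K$ has $x(K)>s$, and hence $x(V\setminus K)<t=n^2$.
\end{proof}

\section{From walks to seven-cycles}\label{sec:cleanup}
Call an edge-coloring \emph{valid} if every $C_7$ is rainbow. We show that a valid coloring becomes compatible once a few edges are deleted. We use the following result of Ruzsa and Szemer\'edi~\cite{RS}; see also~\cite{Fox}.

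\begin{theorem}[Triangle removal]\label{thm:removal}
For each $\alpha>0$ there is $\zeta>0$ such that, in any $N$-vertex graph with at most $\zeta N^3$ triangles, some set of at most $\alpha N^2$ edges meets every triangle.
\end{theorem}

\begin{lemma}[Codegree cleanup]\label{lem:codegree}
Let $\eta>0$ and let $n$ be sufficiently large. Every $n$-vertex graph $G$ has a spanning subgraph $G'$ with $e(G')\ge e(G)-\eta n^2$ such that $|N_G(u)\cap N_G(v)|\ge7$ whenever $u$ and $v$, possibly equal, are joined by a $2$-walk in $G'$.
\end{lemma}
\begin{proof}
Call an ordered pair $(u,v)$ \emph{thin} if $|N_G(u)\cap N_G(v)|\le6$. Form a tripartite graph with vertices $v_1,v_2,v_3$ for each $v\in V(G)$. Its edges are $u_1v_2$ and $u_2v_3$ for each ordered pair $(u,v)$ of adjacent vertices, and $u_1v_3$ for each thin pair $(u,v)$. It has $3n$ vertices and at most $6n^2$ triangles. By Theorem~\ref{thm:removal}, some set $R$ of at most $\eta n^2/6$ edges meets all its triangles.

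For each edge $u_1v_2$ or $u_2v_3$ in $R$, delete $uv$ from $G$. For each edge $u_1v_3$ in $R$, delete the at most six edges $uw$ with $w\in N_G(u)\cap N_G(v)$. At most $\eta n^2$ edges are deleted. If $uwv$ is a walk of $G$ and $(u,v)$ is thin, then $R$ meets the triangle $u_1w_2v_3$, so $uw$ or $wv$ has been deleted.
\end{proof}

\begin{lemma}[Valid colorings become compatible]\label{lem:transfer}
Let $\eta>0$ and let $n$ be sufficiently large. Every $n$-vertex graph $G$ has a spanning subgraph $H$ with $e(H)\ge e(G)-\eta n^2$ such that each valid coloring of $G$ restricts to a compatible coloring of $H$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:codegree} with $\eta/2$ to $G$, obtaining $G'$, and then to $G'$, obtaining $H$.

Let $v_0v_1\dots v_k$ be a walk of $H$, and let $W$ be a vertex set with $|W|+k-1\le7$. We can \emph{reroute} the walk in $G$, keeping its length and its ends, so that its interior vertices are distinct and lie outside $W$. First replace each interior $v_i$ with $i$ odd by a common neighbor of $v_{i-1}$ and $v_{i+1}$ in $G'$. The result is a walk of $G'$. Then replace each interior $v_i$ with $i$ even by a common neighbor in $G$ of the two vertices now beside it. At each step there are at least seven candidates, and at most six of them lie in $W$ or were chosen earlier.

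Now let $ab$ and $a'b'$ be distinct edges of $H$, with a $2$-walk from $a$ to $a'$ and a $3$-walk from $b$ to $b'$ in $H$. We must find a $C_7$ of $G$ through both edges. If the edges are disjoint, reroute the $2$-walk avoiding $a,b,a',b'$. Then reroute the $3$-walk avoiding these four vertices and the new one. This gives the cycle.

Otherwise the edges form a path $uzv$, and $H$ has a $5$-walk from $u$ to $v$. Indeed, if $a=a'$, lengthen the $3$-walk by crossing an edge and returning. If $b=b'$, attach the two given edges to the $3$-walk. If $a=b'$ or $a'=b$, concatenate the two given walks. Rerouting this $5$-walk with $W=\{u,z,v\}$ gives the cycle.
\end{proof}

\section{The case of large minimum degree}\label{sec:regular}
When the minimum degree is almost $n/2$, we exhibit the required number of edges with any two on a common seven-cycle.

\begin{proposition}[Large minimum degree]\label{prop:regular}
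Let $0<\eps\le1/100$ and let $n$ be sufficiently large in terms of $\eps$. If $G$ is a nonbipartite $n$-vertex graph with minimum degree $\delta\ge(1/2-\eps^2)n$, then every valid coloring of $G$ uses at least $(1/8-3\eps)n^2$ colors.
\end{proposition}
\begin{proof}
Put $d_0=(1/2-4\eps^2)n$, so that $\delta\ge d_0$ and $3\delta-n-8\ge d_0$.

Suppose first that $G$ has a subgraph $F$ of minimum degree at least $d_0$ in which every path of length four lies on a $C_7$. Fix $w\in V(F)$, and consider the edges of $F-w$ that meet $N_F(w)$. There are at least $d_0(d_0-1)/2\ge(1/8-3\eps)n^2$ of them. Two disjoint such edges $ab,a'b'$, with $a,a'\in N_F(w)$, lie on the path $bawa'b'$. Two that share a vertex extend greedily to a path of length four. So all these edges have different colors, and we are done.

We may therefore assume that some path $P$ of length four in $G$, with ends $u$ and $v$, lies on no $C_7$. Put
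\[
 X=N(u)\setminus V(P),\qquad Y=N(v)\setminus V(P).
\]
Both sets have size at least $\delta-4$, and no edge has one end in $X$ and the other in $Y$.

If $X\cap Y=\varnothing$, each vertex of $X$ has at least $\delta-(n-|X|-|Y|)\ge d_0$ neighbors in $X$, while $|X|\le n-|Y|\le0.51n$. Any two vertices of $X$ then have at least $0.4n$ common neighbors in $X$. Hence every path of length four in $G[X]$ can be completed to a $C_7$, and the first argument applies to $F=G[X]$.

It remains to treat the case in which $A=X\cap Y$ is nonempty. A vertex of $A$ has no neighbor in $X\cup Y$. So $A$ is independent, $|X\cup Y|\le n-\delta$, and
\[
 d_0\le2(\delta-4)-(n-\delta)\le|A|\le n-\delta\le0.6n .
\]
Each vertex of $A$ has at most $n-|A|-\delta\le5\eps^2n$ nonneighbors outside $A$. Let $B$ consist of the vertices outside $A$ with at most $\eps n$ nonneighbors in $A$. Counting nonadjacent pairs shows that at most $5\eps|A|\le3\eps n$ vertices lie outside $A\cup B$. Consequently:
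\begin{enumerate}
\item $A$ and $B$ are disjoint, and both have size between $(1/2-4\eps)n$ and $(1/2+4\eps)n$;
\item each vertex of either set has at most $\eps n$ nonneighbors in the other;
\item each vertex of $G$ has at least $(1/2-4\eps)n$ neighbors in $A\cup B$.
\end{enumerate}
From now on we use only these properties, which are symmetric in $A$ and $B$.

We claim that, after possibly exchanging $A$ and $B$, the ends of some edge $pq$ have at least $(1/4-3\eps)n$ common neighbors in $A$. Suppose that some vertex $p$ has neighbors in both sets. By~(iii), we may assume that it has at least $(1/4-2\eps)n$ in $A$. By~(ii), any $q\in N(p)\cap B$ will do. Otherwise every vertex has neighbors in exactly one of the two sets. As $G$ is not bipartite, this is the same set, say $A$, for both ends of some edge $pq$. By~(i) and~(iii), $p$ and $q$ have at least $(1/2-12\eps)n$ common neighbors in $A$. This proves the claim.

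Put $C=A\cap N(p)\cap N(q)$ and $D=B\setminus\{p,q\}$. By~(i) and~(ii), the number of edges between $C$ and $D$ is at least
\[
 \left(\frac14-3\eps\right)\left(\frac12-6\eps\right)n^2\ge\left(\frac18-3\eps\right)n^2 ,
\]
and any two vertices of one of these sets have at least $(1/4-5\eps)n$ common neighbors in the other. So any two of these edges lie on a path of length four that alternates between $C$ and $D$ and has both ends in $C$. Explicitly, for $a,a'\in C$ and $b,b'\in D$, the pairs $\{ab,a'b'\}$, $\{ab,ab'\}$, and $\{ab,a'b\}$ lie on paths
\[
 a\,b\,{*}\,b'\,a',\qquad {*}\,b\,a\,b'\,{*},\qquad a\,b\,a'\,{*}\,{*},
\]
where each star is a new vertex chosen greedily. Joining one end of the path to $p$ and the other to $q$ gives a $C_7$. Hence the edges between $C$ and $D$ all have different colors.
\end{proof}

\section{Completing the proof}\label{sec:completion}
\subsection{Deleting vertices of low degree}
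\begin{proof}[Lower bound in Theorem~\ref{thm:main}]
Fix $0<\eps\le1/100$, and let $n$ be sufficiently large. Let $G$ have $n$ vertices, more than $n^2/4$ edges, and a valid coloring with $r$ colors. Repeatedly delete a vertex whose current degree is less than $(1/2-\eps^2)n$. Stop when there is no such vertex, or when $\lfloor\eps^2n\rfloor$ vertices have been deleted. Let $j$ be the number of deletions, and let $G^*$ be the remaining graph, of order $h=n-j$. Then
\begin{equation}\label{eq:surplus}
 e(G^*)-\frac{h^2}4>\frac{n^2-(n-j)^2}4-j\left(\frac12-\eps^2\right)n
 =j\left(\eps^2n-\frac j4\right)\ge0 .
\end{equation}

If $j=\lfloor\eps^2n\rfloor$, then~\eqref{eq:surplus} gives $e(G^*)>h^2/4+\eps^4h^2/2$. Lemma~\ref{lem:transfer}, applied to $G^*$ with $\eta=\eps^4/2$, yields a compatibly colored graph with $h$ vertices and more than $h^2/4$ edges. By Theorem~\ref{thm:finite}, $r>h^2/8$.

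Otherwise $G^*$ has minimum degree at least $(1/2-\eps^2)h$, and it is not bipartite by~\eqref{eq:surplus}. Proposition~\ref{prop:regular} gives $r\ge(1/8-3\eps)h^2$.

Since $h\ge(1-\eps^2)n$, in both cases $r\ge(1/8-4\eps)n^2$. The threshold for $n$ depends on $\eps$ alone, and $\eps$ can be taken arbitrarily small.
\end{proof}

\subsection{The upper bound}
For completeness we include the construction from~\cite{BEGS}.

\begin{proof}[Upper bound in Theorem~\ref{thm:main}]
For large $n$, take disjoint cliques of orders $a=\lceil n/2+\sqrt n\,\rceil$ and $n-a$. Their union has
\[
 \frac{n^2}4-\frac n2+\left(a-\frac n2\right)^2\ge\frac{n^2}4+\frac n2
\]
edges. Color each clique injectively from one set of $\binom a2=(1/8+o(1))n^2$ colors. A cycle stays within one clique, so it is rainbow.
\end{proof}

\subsection{Longer odd cycles}\label{sec:longer}
To obtain Corollary~\ref{cor:all} directly, fix an odd $\ell\ge7$ and call a coloring valid if every $C_\ell$ is rainbow. Sections~\ref{sec:finite} and~\ref{sec:completion} are unchanged. In Section~\ref{sec:cleanup}, replace $7$ and $6$ by $\ell$ and $\ell-1$, and lengthen the $3$-walk or the $5$-walk by $\ell-7$ back-and-forth steps before rerouting it. In Section~\ref{sec:regular}, use paths of length $\ell-3$ in place of paths of length four. Each path constructed there extends greedily to this length, in the last case between $C$ and $D$. The lower bound on $|X|$ and $|Y|$ becomes $\delta-\ell+3$, which affects only the threshold for $n$.

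\end{document}
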